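# EDGEWORTH EXPANSIONS OF EVERY ORDER FOR LINEAR RANK STATISTICS UNDER FIXED ALTERNATIVES

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T_A=\sum_i a_{iR_i}$, where $R_1,\dots,R_n$ are the ranks of independent observations whose smooth densities may all be different and need not approach each other. No regularity is required of the matrix $A$ as a function of its indices. Under a growth condition on $A$ we prove that every cumulant of $T_A$ is $O(n)$.

For nondegenerate $A$ this yields a Berry–Esséen bound of order $n^{-1/2}$. Under an arithmetic condition on $A$ alone it yields Edgeworth expansions of every order $r$ with remainder $O(n^{-(r+1)/2})$, and there are corresponding local expansions for lattice statistics.

The alternatives include the usual location and scale models, Lehmann alternatives and Plackett–Luce permutations. The results are applied to approximating and exact scores, to the Wilcoxon, median and Spearman statistics, and to contiguous alternatives.

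## Introduction and summary

Let $A=(a_{ij})$ be a real $n\times n$ matrix and let $X_1,\dots,X_n$ be independent with densities $f_1,\dots,f_n$. Write $R_i$ for the rank of $X_i$. This paper concerns the distribution function $\mathscr F_A$ of the standardized version of
$$T_A=\sum_{i=1}^n a_{iR_i}.$$

Under the null hypothesis $f_1=\dots=f_n$ the ranks form a uniform permutation. Bolthausen [4] proved the Berry–Esséen theorem for this case. Edgeworth expansions were obtained by Bickel and van Zwet [2] and Robinson [19] for two samples, and by Does [7] for simple linear rank statistics $a_{ij}=e_id_j$. Schneller [21, 22] established the expansions of first and second order for general matrices.

The null distribution determines the critical values of a test, but its power depends on the distribution under alternatives. Here the known results fall into two groups.

* For **contiguous** alternatives there are expansions with remainder $o(n^{-1})$. They are due to Albers, Bickel and van Zwet [1], Bickel and van Zwet [2] and Does [7, Chapter 4], and concern the one-sample, two-sample and regression problems with a smooth score generating function.
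* For **fixed** alternatives, asymptotic normality of simple linear rank statistics goes back to Chernoff and Savage [6], Hájek [15] and Dupač and Hájek [9]. The scores are generated by a function of locally bounded variation.

Rates of convergence for smooth scores are studied in [12, 16]. The general theory of symmetric statistics [3] gives two terms of an expansion for identically distributed observations. For Plackett–Luce permutations, central limit theorems for inversions and consecutive patterns are proved in [5].

Under fixed alternatives we know of no Edgeworth expansion for general scores, and of no central limit theorem for general matrices. We prove both, with expansions of every order. Let $\kappa_r$ be the $r$th cumulant of $T_A$ and $e_{r,A}$ the Edgeworth expansion with $r$ correction terms. Under the conditions of section 1,

(I) $\quad|\kappa_r|\le C_r\,n$ for every $r$ (cf. Theorem 1.6),

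(II) $\quad\sup_x|\mathscr F_A(x)-\Phi(x)|\le C\,n^{-1/2}$ (cf. Theorem 1.9).

If $A$ also satisfies a condition of Cramér type, then

(III) $\quad\sup_x|\mathscr F_A(x)-e_{r,A}(x)|\le C_r\,n^{-(r+1)/2}$ (cf. Corollary 1.13).

The conditions on $A$ do not involve the alternative. For $r=2$, the condition on the scores which van Zwet [23] introduced for the null hypothesis suffices under all our alternatives. For normal and van der Waerden scores, (III) holds for every $r$.

The classical method projects $T_A$ on a sum of independent variables. This fails for a general matrix, since moving one observation shifts many ranks and can change every corresponding summand by a quantity of order one. We proceed differently. The observations are revealed in increasing order, and we estimate the conditional cumulants of the part of $T_A$ which is still unknown.

Section 2 introduces weights and function classes for this purpose. Section 3 is the central one. Its key identity (Lemma 3.2) converts a shift of the rank by one into a derivative with respect to the position of the observation, so that smoothness of the densities replaces smoothness of the scores. Section 4 derives (II) and (III), and section 5 contains the applications.

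Several ingredients come from elsewhere. Recursions for conditional cumulants are known in martingale theory [13, 14, 17]. Estimating cumulants by iterated differences is familiar from mean-field dynamics, see e.g. [8]. For large arguments of the characteristic function we use the standard splitting of a density into a uniform part and a remainder, together with inequalities of Roos [20] and Finner [11].

## 0 Notations and preliminary remarks

**a) Sets and functions.** We put $[n]=\{1,\dots,n\}$, where $n\ge2$, and write $S\cup i$ for $S\cup\{i\}$. The standard normal distribution function and density are $\Phi$ and $\psi$. The Hermite polynomials are defined by $\psi^{(k)}=(-1)^k\,He_k\,\psi$. Further, $\|F\|=\sup_x|F(x)|$, and $\|\cdot\|_p$ is the $L^p$-norm of a random variable.

**b) Differences.** For a function $u(S,x)$ of a set $S\subset[n]$ and a real number $x$, let $\partial u$ be the derivative in $x$ and
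$$D_iu(S,x)=u(S\cup i,x)-u(S,x)\quad(i\notin S),\qquad D_J=\prod_{j\in J}D_j .$$
The product rule reads $D_J(uv)(S)=\sum_{J'\subset J}D_{J'}u(S)\,D_{J\setminus J'}v(S\cup J')$.

**c) Constants.** The letters $c,C$ denote positive constants which may change from line to line. They may depend on the constants in the assumptions, on $\delta$, and on the orders of the moments, derivatives and differences under consideration. They never depend on $n$, on the level $m$, on $(S,x)$, or on the particular matrix and densities.

## 1 Descriptions and results

We assume that the $f_i$ are positive and infinitely differentiable, and that there are constants $L_0,L_1,\dots$ such that for all $i$
$$|(\log f_i)^{(l)}|\le L_l\quad(l\ge1),\qquad \operatorname{sgn}(x)\,(\log f_i)'(x)\le-1/L_0\quad(|x|\ge L_0).\tag{1.1}$$
Ranks are invariant under a common increasing transformation of the observations. It therefore suffices that (1.1) holds after such a transformation.

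For the matrix we assume, with constants $B\ge1$ and $v_0>0$,
$$|a_{ij}|\le B\,\ell_j^{\,B},\qquad\text{where }\ \ell_j=\log\frac{(n+1)^2}{j(n+1-j)},\tag{1.2}$$
$$\sigma_A^2:=\frac1{4n^2(n-1)}\sum_{i,k,j,l}b_{ikjl}^2\ \ge\ v_0n,\qquad\text{where }\ b_{ikjl}=a_{ij}-a_{il}-a_{kj}+a_{kl}.\tag{1.3}$$
The number $\sigma_A^2$ is the variance of $T_A$ under the null hypothesis. Condition (1.2) holds for all uniformly bounded matrices and also admits normal and Savage scores.

**1.4 Examples.** In each of the following models the parameters may vary arbitrarily with $i$ in a fixed compact subset of the parameter space. Condition (1.1) follows by differentiating $\log f_i(g(y))+\log g'(y)$ for the indicated substitution $x=g(y)$.

a) Normal distributions with different means and variances: $g(y)=y(1+y^2)^{-1/4}$.

b) Logistic location–scale families: $g(y)=y$. Cauchy and Student location–scale families: $g(y)=\sinh y$.

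c) Gamma distributions with different shapes and rates: $g(y)=\log(1+e^y)$. The exponential case gives proportional hazards. The ranks then form a Plackett–Luce permutation with weights of bounded ratio.

d) Lehmann alternatives $F^{\theta_i}$ with continuous $F$: transform $F$ into the logistic distribution function.

The cumulant estimate will be proved for the more general statistic $T=\sum_i a_{iR_i}(X_i)$, where the $a_{ij}$ are smooth functions with
$$|a_{ij}^{(l)}(x)|\le B_l\,(\ell_j+|x|)^{B_l}\qquad(l\ge0).\tag{1.5}$$
Constant functions satisfying (1.2) are a special case.

**1.6 Theorem.** *Suppose that (1.1) and (1.5) hold. Then for every $r\ge1$ the $r$th cumulant of $T$ satisfies $|\kappa_r|\le C_r\,n$.*

We return to $T_A$. Let $\mu=\kappa_1$, $\sigma^2=\kappa_2$ and $\gamma_s=\kappa_s/\sigma^s$, and let $\mathscr F_A$ be the distribution function of $(T_A-\mu)/\sigma$. The expansion of order $r\ge0$ is
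$$e_{r,A}(x)=\Phi(x)-\psi(x)\sum_{k=1}^r\ \sum_{\nu_1+2\nu_2+\dots+k\nu_k=k}He_{k+2(\nu_1+\dots+\nu_k)-1}(x)\prod_{s=1}^k\frac1{\nu_s!}\Bigl(\frac{\gamma_{s+2}}{(s+2)!}\Bigr)^{\nu_s}.\tag{1.7}$$
In particular, $e_{0,A}=\Phi$ and
$$e_{2,A}=\Phi-\psi\Bigl\{\frac{\gamma_3}6He_2+\frac{\gamma_4}{24}He_3+\frac{\gamma_3^2}{72}He_5\Bigr\}.$$

For $0<\delta\le1/4$ let $\mathcal N_\delta=\{j:\delta n<j\le(1-\delta)n\}$. We measure the distance of $A$ from a lattice by
$$\chi_\delta(t)=\frac1{n^4}\sum_{i,k\in[n]}\ \sum_{j,l\in\mathcal N_\delta}\sin^2\Bigl(\frac{t\,b_{ikjl}}2\Bigr).\tag{1.8}$$

**1.9 Theorem.** *Suppose that (1.1), (1.2) and (1.3) hold. Then $cn\le\sigma^2\le Cn$. Moreover, there is a $t_0\in(0,1]$, depending only on $B$ and $v_0$, such that the following holds for all $r\ge0$ and $0<\delta\le1/4$.*

*a) For every $\Lambda\ge t_0$,*
$$\|\mathscr F_A-e_{r,A}\|\le C\Bigl(n^{-(r+1)/2}+\frac1{\Lambda\sqrt n}+\int_{t_0}^{\Lambda}e^{-cn\chi_\delta(t)}\,\frac{dt}t\Bigr).\tag{1.10}$$
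*In particular, $\|\mathscr F_A-\Phi\|\le Cn^{-1/2}$ without any further condition.*

*b) If $T_A$ takes its values in $y_0+\Delta\mathbb Z$ with $0<\Delta\le1$, then for all $y\in y_0+\Delta\mathbb Z$*
$$\Bigl|\frac\sigma\Delta P(T_A=y)-e_{r,A}'\Bigl(\frac{y-\mu}\sigma\Bigr)\Bigr|\le C\Bigl(n^{-(r+1)/2}+\sqrt n\int_{t_0}^{\pi/\Delta}e^{-cn\chi_\delta(t)}\,dt\Bigr).\tag{1.11}$$

We say that $A$ satisfies the **condition $\mathrm{Cr}(r)$** if there are constants $\delta,\eta>0$ with
$$n\chi_\delta(t)\ge\eta\,(\log n)^2\qquad\text{for }\ t_0\le t\le\eta\,n^{r/2}.\tag{1.12}$$
The choice $\Lambda=\max\{t_0,\eta n^{r/2}\}$ in (1.10) gives:

**1.13 Corollary.** *Under (1.1), (1.2), (1.3) and $\mathrm{Cr}(r)$ we have $\|\mathscr F_A-e_{r,A}\|\le Cn^{-(r+1)/2}$.*

**1.14 Remarks.**

a) The order $n^{-1/2}$ of the normal approximation cannot be improved. Indeed, an integer-valued $T_A$ with variance $O(n)$ has an atom of size at least $cn^{-1/2}$.

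b) Hájek's theorem [15] allows arbitrary continuous distributions and needs regular scores, whereas we allow arbitrary scores and need regular densities. One cannot drop both requirements, even for bounded likelihood ratios.

To see this, let $n$ be even and $w=\lfloor\sqrt n\rfloor$. Give the first and second half of the sample the densities $1+\frac12\cos2\pi wu$ and $1-\frac12\cos2\pi wu$ on $[0,1]$. The matrix $a_{ij}=1_{\{i\le n/2\}}\cos(2\pi wj/n)$ satisfies (1.2) and (1.3). We have $R_i/n=X_i+n^{-1/2}\mathbb B_n(X_i)$, where the pooled empirical process $\mathbb B_n$ converges to a Brownian bridge $\mathbb B$. For every interval $U\subset[0,1]$,
$$\frac1n\sum_{i\le n/2}e^{2\pi\mathrm iwX_i}1_U(X_i)\to\frac{|U|}8\quad\text{in probability}.$$
Approximating $\mathbb B_n$ by step functions, we find that $T_A/n$ converges in law to $\frac18\int_0^1\cos(2\pi\mathbb B(u))\,du$. This limit is bounded and nonconstant, so $T_A$ is not asymptotically normal.

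c) The expansions are expressed through the exact cumulants, which are determined by the recursion (3.10). For contiguous alternatives they can be replaced by quantities computed under the null hypothesis (cf. Theorem 5.5).

## 2 Some analytical tools

From now on (1.1) is assumed.

### Hazard rates

For $x\le y$ and $I,S\subset[n]$ we define
$$h_k(x)=\frac{f_k(x)}{P(X_k>x)},\qquad q_k(x,y)=\exp\Bigl(-\int_x^yh_k\Bigr),\qquad q_I=\prod_{k\in I}q_k,\qquad H(S,x)=\sum_{k\in S}h_k(x).$$

**2.1 Lemma.**

*a) $f_k(x)\le Ce^{-c|x|}$, and the $f_k$ are bounded away from zero on compact intervals, uniformly in $k$.*

*b) $0<h_k\le C$ and $|h_k^{(l)}|\le C_lh_k$. Moreover, $h_k(x)\le Ch_k(y)$ for $x\le y$.*

*c) $\int_0^\infty q_k(x,x+s)(1+s)^p\,ds\le C_p(1+|x|)^{p+1}$.*

**Proof:** We have $1/h_k(x)=\int_0^\infty f_k(x+s)/f_k(x)\,ds\ge1/L_1$, so that $f_k\le h_k\le L_1$. The tail condition in (1.1) now gives the upper bound in a). A fixed interval therefore carries at least half of the mass of $f_k$, and the lower bound follows from $|(\log f_k)'|\le L_1$.

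The same integral shows that $h_k\ge c$ on $[-L_0,\infty)$. On $(-\infty,-L_0]$ the function $f_k$ increases, and hence so does $h_k$. This proves the last assertion of b). The derivatives are bounded inductively from $h_k'=h_k\,((\log f_k)'+h_k)$. Finally, c) follows from $q_k(x,x+s)\le\exp(-c(s-|x|)^+)$. $\Box$

Let $P_{S,x}$ be the law under which the $X_k$, $k\in S$, are independent and conditioned to exceed $x$. We put
$$S_y=\{k\in S:X_k>y\}\qquad(y\ge x).$$
This is a Markov process in which the element $k$ is removed at rate $h_k(y)$. Its generator is
$$\mathcal Lu(S,x)=\sum_{k\in S}h_k(x)\bigl(u(S\setminus k,x)-u(S,x)\bigr)=-\sum_{k\in S}h_k(x)\,D_ku(S\setminus k,x).$$
We call $|S|$ the **level** of $S$. For $S=[n]$ we have $|S_{X_i}|=n-R_i$.

### The weights

We define
$$\begin{aligned}
W(S,x)&=1+|x|+\log\frac{n+1}{|S|+1}+\log\frac{n+1}{n+1-|S|},\\
\lambda(S,x,z)&=1+\sum_{k\in S}h_k(z)\,q_k(x,z),\\
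\omega_j(S,x)&=\int_x^\infty\frac{q_j(x,z)}{(1+|z|)^2\,\lambda(S,x,z)}\,dz,\\
\Omega_I(S,x)&=\min_{i\in I}\prod_{j\in I\setminus i}\omega_j(S,x)\quad(I\ne\emptyset),\qquad\Omega_\emptyset(S,x)=1+H(S,x).
\end{aligned}\tag{2.2}$$
Thus $\Omega_{\{i\}}=1$. In a typical state with $|S|\asymp n$ and $x$ bounded, one should think of $\omega_j$ as $1/n$ and of $\Omega_I$ as $n^{1-|I|}$. The precise form of (2.2) makes the estimates valid in all states, even if the $f_k$ have very different tails.

**2.3 Lemma.**

*a) If $S$ is changed by at most $N$ elements, then $W$, $1+H$ and $\omega_j$ change by at most a factor $C_N$. If $S'\subset S$, $|S\setminus S'|\le N$ and $x\le y$, then $q_j(x,y)\,\omega_j(S',y)\le C_N\,\omega_j(S,x)$.*

*b) Under $P_{S,x}$ we have, for $p\ge1$,*
$$\|q_j(x,y)\,\omega_j(S_y,y)\|_p\le C_p\,\omega_j(S,x),\qquad\|W(S_y,y)\|_p\le C_p\,(W(S,x)+y-x).$$

*c) $\Omega_I/(1+H)\le C(1+|x|)^2\,\Omega_{I\cup i}$ for $i\notin I$.*

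*d) $\sum_{k\in S}h_k\,\Omega_{I\cup k}\le C\,\Omega_I$ for $S\cap I=\emptyset$.*

*e) $\Omega_{I\cup i}\,\Omega_{J\cup i}\le\Omega_{I\cup J\cup i}$ if $I$, $J$ and $\{i\}$ are disjoint.*

**Proof:** a) Each summand of $H$ and $\lambda$ is at most $C$, and the logarithms in $W$ change by $O(N)$. This gives the first assertion. For the second, note that
$$q_j(x,y)\,\omega_j(S',y)=\int_y^\infty\frac{q_j(x,z)}{(1+|z|)^2\,\lambda(S',y,z)}\,dz$$
and $\lambda(S',y,z)\ge\lambda(S',x,z)\ge\lambda(S,x,z)/C_N$.

b) Let $V$ be a sum of independent variables with values in $[0,C]$. Then $Ee^{-V}\le e^{-cEV}$, hence $P(V\le\frac c2EV)\le e^{-cEV/2}$, and therefore
$$\|(1+V)^{-1}\|_p\le C_p/(1+EV).$$
The variable $\lambda(S_y,y,z)-1$ is such a sum, with mean $\lambda(S,x,z)-1$. The first inequality follows by applying Minkowski's inequality to the integral in a).

Next, $W(S_y,y)\le W(S,x)+y-x+\log Q$ with $Q=(|S|+1)/(|S_y|+1)\ge1$. Since $E|S_y|\ge e^{-C(y-x)}|S|$, the same estimate gives $EQ\le Ce^{C(y-x)}$. Markov's inequality then yields $\|\log Q\|_p\le C_p(1+y-x)$.

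c), d) For $I=\emptyset$ both assertions are immediate. For $I\ne\emptyset$ we have $\Omega_I=\prod_{j\in I}\omega_j/\max_{j\in I}\omega_j$, and hence
$$\Omega_{I\cup i}=\Omega_I\,\min\{\omega_i,\ \max_{j\in I}\omega_j\}.$$
Restricting the integral in (2.2) to $[x,x+1]$ gives $\omega_j\ge c(1+|x|)^{-2}(1+H)^{-1}$, which proves c). Lemma 2.1 b) gives $\sum_{k\in S}h_k(x)q_k(x,z)\le C\lambda(S,x,z)$. Thus $\sum_{k\in S}h_k\omega_k\le C$, which proves d).

e) This follows from $\max_{I\cup i}\omega\cdot\max_{J\cup i}\omega\ge\omega_i\max_{I\cup J\cup i}\omega$. $\Box$

### The function classes

We write $U\lesssim V$ for $|U|\le C\,W(S,x)^C\,V$.

**2.4 Definition.** Let $m\ge0$ and $I\subset[n]$. Consider a function $u(S,x)$ which is defined for $S\subset[n]\setminus I$ with $|S|\ge m$ and is smooth in $x$. It belongs to $\mathcal C_m(I)$ if for every $N$
$$\partial^lD_Ju(S,x)\lesssim\Omega_{I\cup J}(S,x)\tag{2.5}$$
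whenever $|S|\le m+N$, $l\le N$, $|J|\le N$ and $J\cap(S\cup I)=\emptyset$. For $m<0$ we put $\mathcal C_m(I)=\mathcal C_0(I)$.

Membership is always meant uniformly. The constants in (2.5) may depend on $N$ and $|I|$, but not on $n$, on $m$, or on the indices which label the function. In all statements below, the constants of the conclusion are controlled by those of the hypothesis.

**2.6 Lemma.** *Let $u\in\mathcal C_m(I)$ and $i\notin I$.*

*a) $\partial u$ and $h_ku$ belong to $\mathcal C_m(I)$. Further, $u\in\mathcal C_{m+1}(I)$ and $D_iu\in\mathcal C_m(I\cup i)$.*

*b) The function $u(S\cup i,x)/(1+H(S,x))$ belongs to $\mathcal C_{m-1}(I\cup i)$.*

*c) If $\rho_k\in\mathcal C_{m-1}(I\cup k)$ for all $k\notin I$, then $g(S,x)=\sum_{k\in S}h_k(x)\rho_k(S\setminus k,x)$ belongs to $\mathcal C_m(I)$. In particular, $\mathcal L$ maps $\mathcal C_{m-1}(I)$ into $\mathcal C_m(I)$.*

*d) $\mathcal C_m(\{i\})$ is closed under products.*

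**Proof:** Part a) follows from the definition and Lemma 2.1 b). In the other parts we use Lemma 2.3 a) without further mention.

b) We have
$$D_J\frac1{1+H}=(-1)^{|J|}\,|J|!\,\prod_{j\in J}h_j\int_{[0,1]^J}\Bigl(1+H+\sum_{j\in J}t_jh_j\Bigr)^{-1-|J|}dt.$$
By Lemma 2.1 b), this function and each of its derivatives is bounded by $C(1+H)^{-1-|J|}$. The product rule therefore bounds $\partial^lD_J$ of the function in question, in the sense of $\lesssim$, by
$$\sum_{J'\subset J}\Omega_{I\cup J'}\,(1+H)^{-1-|J\setminus J'|}.$$
By Lemma 2.3 c) this is $\lesssim\Omega_{I\cup J\cup i}$.

c) Induction on $|J|$ gives
$$D_Jg(S)=\sum_{k\in S}h_k\,D_J\rho_k(S\setminus k)+\sum_{k\in J}h_k\,D_{J\setminus k}\rho_k(S).\tag{2.7}$$
Both sums and their derivatives are $\lesssim\Omega_{I\cup J}$, the first one by Lemma 2.3 d). For the statement about $\mathcal Lv$ take $\rho_k=-D_kv$.

d) Use the product rule and Lemma 2.3 e). $\Box$

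## 3 Higher cumulants of linear rank statistics

### The contribution of one level

Let $u\in\mathcal C_m(I)$, where $I\ne\emptyset$ or $m\ge1$. For $S\cap I=\emptyset$ we define
$$G_m^Iu(S,x)=\int_x^\infty q_I(x,y)\,E_{S,x}\bigl[u(S_y,y)\,1_{\{|S_y|=m\}}\bigr]\,dy,\tag{3.1}$$
and we put $G_m^I=0$ for $m<0$. For fixed $n$ the function $u$ grows at most polynomially in $y$, while the $q_k(x,y)$ decay exponentially. So the integral converges, and boundary terms at infinity vanish in what follows.

Adding an element to $S$ changes the time at which the level $m$ is reached. The next lemma expresses the effect of this change through functions of the next smaller class.

**3.2 Lemma.** *Let $J\cap I=\emptyset$. There are functions $u_{J,\nu}\in\mathcal C_{m-\nu}(I\cup J)$ such that, for $|S|\ge m$ and $S\cap(I\cup J)=\emptyset$,*
$$D_JG_m^Iu(S,x)=\sum_{\nu=0}^{|J|}G_{m-\nu}^{I\cup J}u_{J,\nu}(S,x).\tag{3.3}$$

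**Proof:** By iteration it suffices to treat $J=\{i\}$. Write $G_m$ for $G_m^{I\cup i}$, and put
$$\tilde u(S,x)=u(S\cup i,x),\qquad v=\frac{\tilde u}{1+H}.$$
By Lemma 2.6 b), $v\in\mathcal C_{m-1}(I\cup i)$. The element $i$ is still present at time $y$ with probability $q_i(x,y)$, independently of the others. If it is absent, the two terms of the difference cancel. Hence
$$D_iG_m^Iu=G_{m-1}\tilde u-G_mu.$$

Let $m\ge1$ and $h_*=\sum_{k\in I\cup i}h_k$. Kolmogorov's forward equation gives
$$\frac d{dy}\Bigl(q_{I\cup i}\,E_{S,x}\bigl[v\,1_{\{|S_y|=m-1\}}\bigr]\Bigr)=q_{I\cup i}\,E_{S,x}\Bigl[(\partial v-h_*v-Hv)1_{\{|S_y|=m-1\}}+(\mathcal Lv+Hv)1_{\{|S_y|=m\}}\Bigr],$$
where the functions are evaluated at $(S_y,y)$. We integrate over $y\ge x$. The boundary term at $y=x$ vanishes because $|S|\ge m$. Since $Hv=\tilde u-v$, we obtain
$$G_{m-1}\tilde u=G_{m-1}\bigl[\partial v+(1-h_*)v\bigr]+G_m\bigl[\mathcal Lv+\tilde u-v\bigr].$$
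Consequently,
$$D_iG_m^Iu=G_{m-1}\bigl[\partial v+(1-h_*)v\bigr]+G_m\bigl[\mathcal Lv-v+D_iu\bigr].$$
This formula also holds for $m=0$, because the last bracket equals $-u$ at $S=\emptyset$. By Lemma 2.6 the two brackets belong to $\mathcal C_{m-1}(I\cup i)$ and $\mathcal C_m(I\cup i)$, respectively. $\Box$

If the process starts close to the level $m$, we gain a factor $1/(1+H)$.

**3.4 Lemma.** *For $0\le m\le|S|\le m+N$ and every $l\ge0$,*
$$\partial^lG_m^Iu(S,x)\lesssim\frac{\Omega_I(S,x)}{1+H(S,x)}.$$

**Proof:** Put $y=x+s$, $v_k=\int_x^{x+s}h_k$ and $\beta=\sum_{k\in S}(1-e^{-v_k})$. Then
$$G_m^Iu(S,x)=\int_0^\infty\sum_{S'\subset S,\ |S'|=m}p(S')\,u(S',x+s)\,ds,$$
where
$$p(S')=\exp\Bigl(-\sum_{k\in S'\cup I}v_k\Bigr)\prod_{k\in S\setminus S'}(1-e^{-v_k}).$$

We differentiate in $x$ with $s$ fixed. Lemma 2.1 b) gives $|\partial^lv_k|\le Cv_k$, and hence $|\partial^l(1-e^{-v_k})|\le C(1-e^{-v_k})$. From $v_k\le Cs$ and $v_k\le(1+v_k)(1-e^{-v_k})$ we get
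$$\sum_{k\in S\cup I}v_k\le C(1+s)(1+\beta).$$
The product in $p(S')$ has at most $N$ factors. Therefore
$$|\partial^lp(S')|\le C(1+s)^l(1+\beta)^l\,p(S').$$
Furthermore, every derivative of $u$ at $(S',y)$ is bounded by $C(W(S,x)+s)^C\,\Omega_I(S',y)$.

We claim that there is a set $I_0$ of at most $N+1$ indices such that
$$\sum_{S'}p(S')\,\Omega_I(S',y)\le C\,\Omega_I(S,x)\,(1+s)(1+\beta)\,e^{-\beta/2}\sum_{i\in I_0}q_i(x,y).$$
To prove this, first note that
$$P_{S,x}(|S\setminus S_y|\le N)\le e^N\,E_{S,x}e^{-|S\setminus S_y|}\le e^{N-\beta/2}.$$

*Case 1: $I\ne\emptyset$.* Let $i$ attain the minimum in the definition of $\Omega_I(S,x)$. Lemma 2.3 a) gives $q_I(x,y)\,\Omega_I(S',y)\le Cq_i(x,y)\,\Omega_I(S,x)$. So the claim holds with $I_0=\{i\}$.

*Case 2: $I=\emptyset$ and $m\ge1$.* Since $h_k(y)\le h_k(x)+Cv_k$, we have
$$1+H(S',y)\le C\,(1+H(S,x))(1+s)(1+\beta).$$
Take any $I_0\subset S$ with $|S|-m+1$ elements. If $|S_y|=m$, some $i\in I_0$ is still present at time $y$, and at most $N$ elements of $S\setminus i$ have been removed. For fixed $i$ these two events are independent, and their joint probability is at most $Cq_i(x,y)e^{-\beta/2}$. This proves the claim.

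Finally, Lemma 2.1 b) gives $\beta\ge cH\min\{s,1\}$, where $H=H(S,x)$. We conclude that
$$\partial^lG_m^Iu\lesssim\Omega_I\sum_{i\in I_0}\int_0^\infty q_i(x,x+s)\,(1+s)^C\,e^{-cH\min\{s,1\}}\,ds.$$
The integral over $[0,1]$ is at most $C/(1+H)$. By Lemma 2.1 c), the remaining part is $\lesssim e^{-cH}$. The same bounds justify the differentiation under the integral sign. $\Box$

### The central step

A family $\rho=(\rho_i(S,x))_{i\notin S}$ is called **admissible** if there are functions $\rho_{i,m}\in\mathcal C_m(\{i\})$, $0\le m<n$, with
$$\rho_i(S,x)=\rho_{i,|S|}(S,x).$$
No relation is required between the functions belonging to different levels $m$. This is what allows arbitrary scores. Sums and products of admissible families are admissible by Lemma 2.6 d), and every admissible family satisfies $\rho_i\lesssim1$.

For an admissible $\rho$ we put
$$\mathcal G\rho(S,x)=E_{S,x}\sum_{k\in S}\rho_k(S_{X_k},X_k)=E_{S,x}\int_x^\infty\sum_{k\in S_y}h_k(y)\,\rho_k(S_y\setminus k,y)\,dy.$$

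**3.5 Proposition.** *If $\rho$ is admissible, then so is $(D_i\mathcal G\rho)_i$.*

**Proof:** For $1\le m\le n$ let
$$g_m(S,x)=\sum_{k\in S}h_k(x)\,\rho_{k,m-1}(S\setminus k,x),\qquad V_m=G_m^\emptyset g_m,\qquad U_m=V_1+\dots+V_m,$$
and put $U_m=0$ for $m\le0$. By Lemma 2.6 c), $g_m\in\mathcal C_m(\emptyset)$. Moreover, $\mathcal G\rho(S,x)=U_{|S|}(S,x)$.

a) *Nearby levels.* Lemmas 3.2 and 3.4 give, for all $J$ including $J=\emptyset$,
$$\partial^lD_JV_m(S,x)\lesssim\frac{\Omega_J}{1+H}\qquad\text{for }\ m\le|S|\le m+N.\tag{3.6}$$

b) *The sum over the levels.* We show that for $J\ne\emptyset$
$$\partial^lD_JU_m(S,x)\lesssim\Omega_J\qquad\text{for all }\ |S|\ge m+l.\tag{3.7}$$

First let $l=0$. We apply (3.3) to $V_1,\dots,V_m$ and add the results. Each value of $|S_y|$ occurs in at most $|J|+1$ of the terms. Hence
$$|D_JU_m(S,x)|\le C\int_x^\infty q_J(x,y)\,E_{S,x}\bigl[W(S_y,y)^C\,\Omega_J(S_y,y)\bigr]\,dy.$$
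Let $i$ attain the minimum in the definition of $\Omega_J(S,x)$. We estimate $\Omega_J(S_y,y)$ by $\prod_{j\in J\setminus i}\omega_j(S_y,y)$. Hölder's inequality and Lemma 2.3 b) then bound the right-hand side by
$$C\,\Omega_J(S,x)\int_x^\infty q_i(x,y)\,(W(S,x)+y-x)^C\,dy.$$
This is $\lesssim\Omega_J$ by Lemma 2.1 c).

For $|S|>m$, Kolmogorov's backward equation reads $\partial U_m=-\mathcal LU_m$. Together with (2.7) it gives
$$\partial D_JU_m(S)=\sum_{k\in S}h_k\,D_{J\cup k}U_m(S\setminus k)+\sum_{k\in J}h_k\,D_JU_m(S).$$
Differentiating this identity $l-1$ times, we obtain (3.7) by induction on $l$, using Lemma 2.1 b) and Lemma 2.3 d).

c) *Conclusion.* Let $m\le|S|\le m+N$ and $J\ne\emptyset$. The function $U_m$ is the sum of $U_{m-l}$ and at most $l$ functions $V_{m'}$ with $m-l<m'\le m$. By (3.6) and (3.7), $\partial^lD_JU_m\lesssim\Omega_J$. This means that $D_iU_m\in\mathcal C_m(\{i\})$.

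By (3.6) and Lemma 2.3 c), the function $V_{m+1}(S\cup i,x)$ also belongs to $\mathcal C_m(\{i\})$. For $|S|=m$ we have
$$D_i\mathcal G\rho(S,x)=D_iU_m(S,x)+V_{m+1}(S\cup i,x),$$
and the proposition follows. $\Box$

### Proof of Theorem 1.6

Put $\alpha_i(S,x)=a_{i,n-|S|}(x)$. This family is admissible. Indeed, for $\alpha_{i,m}$ we may take the function $a_{i,n-m}(x)$, which does not depend on $S$, and use (1.5).

Let $K_r(S,x)$ be the $r$th cumulant under $P_{S,x}$ of
$$Y=\sum_{k\in S}\alpha_k(S_{X_k},X_k).$$
For $S=[n]$ we have $Y=T$. We also have $K_r(\emptyset,x)=0$. For fixed $n$, $K_r$ grows at most polynomially in $x$.

Let $\mathcal M(S,x)=\sum_{r\ge0}z^rE_{S,x}Y^r/r!$, regarded as a formal power series in $z$. Conditioning on the smallest observation gives
$$-\partial\mathcal M(S,x)=\sum_{k\in S}h_k(x)\bigl(e^{z\alpha_k(S\setminus k,x)}\mathcal M(S\setminus k,x)-\mathcal M(S,x)\bigr).$$
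We define
$$\xi_{1,k}=\alpha_k-D_kK_1,\qquad\xi_{s,k}=-D_kK_s\quad(s\ge2),$$
and denote by $\mathcal B_r$ the Bell polynomials, given by
$$\exp\Bigl(\sum_{s\ge1}\xi_s\frac{z^s}{s!}\Bigr)=1+\sum_{r\ge1}\mathcal B_r(\xi_1,\dots,\xi_r)\frac{z^r}{r!}.$$
We divide the equation for $\mathcal M$ by $\mathcal M(S,x)$ and compare coefficients. This yields
$$-\partial K_r(S,x)=\sum_{k\in S}h_k(x)\,\mathcal B_r(\xi_{1,k},\dots,\xi_{r,k})(S\setminus k,x).\tag{3.8}$$

Now let
$$\rho_k^{(1)}=\alpha_k,\qquad\rho_k^{(r)}=\mathcal B_r(\xi_{1,k},\dots,\xi_{r,k})-\xi_{r,k}\quad(r\ge2).\tag{3.9}$$
For $r\ge2$ this is a polynomial in $\xi_{1,k},\dots,\xi_{r-1,k}$ only. Equation (3.8) becomes
$$(\partial+\mathcal L)K_r(S,x)=-\sum_{k\in S}h_k(x)\,\rho_k^{(r)}(S\setminus k,x).$$
We apply Dynkin's formula on $[x,y]$ and let $y\to\infty$. The result is
$$K_r=\mathcal G\rho^{(r)}.\tag{3.10}$$

If $\xi_1,\dots,\xi_{r-1}$ are admissible, then so is $\rho^{(r)}$. By (3.10) and Proposition 3.5, $\xi_r$ is then admissible as well. By induction, all the families $\xi_r$ and $\rho^{(r)}$ are admissible. In particular,
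$$\xi_{r,k}\lesssim1\qquad\text{and}\qquad\rho_k^{(r)}\lesssim1.\tag{3.11}$$

For $S=[n]$ we have $W(S_{X_k},X_k)\le C(|X_k|+\ell_{R_k})$. Moreover, $\sum_j\ell_j^p\le C_pn$. Together with Lemma 2.1 a) this gives
$$E_{[n],x}\sum_{k=1}^nW(S_{X_k},X_k)^p\le C_p\,n\qquad\text{for }x\le0.\tag{3.12}$$
Hence $|K_r([n],x)|\le C_rn$ for $x\le0$. As $x\to-\infty$, the moments of $T$ under $P_{[n],x}$ converge to those under $P$. So $K_r([n],x)\to\kappa_r$, and the theorem is proved. $\Box$

## 4 Edgeworth expansions of every order

In this section (1.1) and (1.2) are assumed, and $\varphi(t)=Ee^{\mathrm itT_A}$.

### Small arguments of the characteristic function

**4.1 Proposition.** *For every $M\ge2$ and $|t|\le n^{-1/3}$,*
$$\Bigl|\varphi(t)-\exp\Bigl(\sum_{s=1}^M\kappa_s\frac{(\mathrm it)^s}{s!}\Bigr)\Bigr|\le C_M\,n\,|t|^{M+1}.$$

**Proof:** Let $t\ne0$ and $x_t=C_0\log(1/|t|)$, where the constant $C_0$ is chosen below. Under $P_{[n],-x_t}$ we consider, for $|y|\le x_t$,
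$$Z_y=\exp\Bigl(\mathrm it\sum_{k:\,X_k\le y}a_{kR_k}+\sum_{s=1}^M\frac{(\mathrm it)^s}{s!}K_s(S_y,y)\Bigr).$$
This process is adapted, because $R_k=n-|S_{X_k}|$.

Since $n\le|t|^{-3}$, we have $W\le C\log(1/|t|)$ for $|y|\le x_t$. By (3.10), (3.11) and Lemma 2.1 c) it follows that, in this range,
$$|t|\,|\xi_{s,k}|\le C,\qquad|K_s|\le Cn\log^C(1/|t|).$$
In particular, $|t|^s|K_s|\le C$ for $s\ge4$. The terms with $s=1,3$ in the exponent of $Z_y$ are purely imaginary, and $K_2\ge0$. Thus $|Z_y|\le C$.

When $k$ is removed, $Z$ is multiplied by $\exp(\sum_{s\le M}(\mathrm it)^s\xi_{s,k}/s!)$. Between the jumps, its derivative is determined by (3.8). Therefore $Z$ has the drift
$$Z_y\sum_{k\in S_y}h_k(y)\Bigl\{\exp\Bigl(\sum_{s=1}^M\frac{(\mathrm it)^s}{s!}\xi_{s,k}\Bigr)-1-\sum_{s=1}^M\frac{(\mathrm it)^s}{s!}\mathcal B_s(\xi_{1,k},\dots,\xi_{s,k})\Bigr\},$$
where the $\xi_{s,k}$ are evaluated at $(S_y\setminus k,y)$. The expression in braces is a Taylor remainder of order $M+1$ in $t$. By (3.11) it is at most $C|t|^{M+1}W^C$ in absolute value. Integrating over $y$ and using (3.12), we obtain
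$$|E_{[n],-x_t}Z_{x_t}-Z_{-x_t}|\le Cn|t|^{M+1}.$$

It remains to remove the truncation. We have $Z_{x_t}=e^{\mathrm itT_A}$ if all $X_k\le x_t$. Furthermore,
$$P\bigl(\max_k|X_k|>x_t\bigr)\le C|t|^{cC_0-3},\qquad|T_A|\le Cn\le C|t|^{-3}.$$
If $C_0$ is large enough, then $E_{[n],-x_t}Z_{x_t}$ differs from $\varphi(t)$ by at most $C|t|^{M+1}$. For the same reason, the first $M$ moments of $T_A$ under $P_{[n],-x_t}$ and under $P$ differ by an arbitrarily high power of $|t|$. Hence $|K_s([n],-x_t)-\kappa_s|\le C|t|^{M+1}$ for $s\le M$, and the assertion follows. $\Box$

### Large arguments of the characteristic function

**4.2 Proposition.** *For $0<\delta\le1/4$ and all real $t$ we have $|\varphi(t)|\le2e^{-cn\chi_\delta(t)}$.*

**Proof:** We use two known inequalities.

Finner's inequality [11] concerns nonnegative functions $g_\alpha$ of independent random variables. If each variable occurs in at most $D$ of the functions, then $E\prod_\alpha g_\alpha\le\prod_\alpha(Eg_\alpha^D)^{1/D}$.

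Let $\zeta_i$, $i\in I_0\subset[n]$, be independent Bernoulli variables with means at least $p$. Let $w:I_0^d\to[0,1]$ and $a>0$. We apply Finner's inequality with $D=dn^{d-1}$ and note that
$$Ee^{-adw\zeta_{i_1}\cdots\zeta_{i_d}}\le1-p^d(1-e^{-adw}).$$
This gives, with $c=c(a,p,d)$,
$$E\exp\Bigl(-an^{1-d}\sum w(i_1,\dots,i_d)\,\zeta_{i_1}\cdots\zeta_{i_d}\Bigr)\le\exp\Bigl(-cn^{1-d}\sum w(i_1,\dots,i_d)\Bigr).\tag{4.3}$$

The second inequality is due to Roos, see [20, Lemma 4.2]. For an $m\times m$ matrix, $m\ge2$, and a uniform permutation $\pi$,
$$\bigl|Ee^{\mathrm it\sum_ia_{i\pi(i)}}\bigr|\le\Bigl(\frac1{m^2(m-1)^2}\sum_{i\ne k,\ j\ne l}\cos^2\frac{t\,b_{ikjl}}2\Bigr)^{\lfloor m/2\rfloor/2}.\tag{4.4}$$
With $s(i,k,j,l)=\sin^2(tb_{ikjl}/2)$, the right-hand side is at most $\exp\bigl(-\frac16m^{-3}\sum s(i,k,j,l)\bigr)$.

Choose $x_0$ with $P(|X_i|>x_0)\le\delta/4$ for all $i$, and $\epsilon>0$ with $f_i\ge\epsilon$ on $[-x_0,x_0]$. Let $I_0=\{i:|X_i|\le x_0\}$. Given the observations, we mark each $i\in I_0$ independently with probability $\epsilon/f_i(X_i)$. This probability is bounded away from zero. Let $\zeta_i$ be the indicator of the mark.

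Given the marks, the marked observations are independent and uniformly distributed on $[-x_0,x_0]$, and they are independent of the others. We condition also on the unmarked observations and on the unordered set of marked values. The marked indices are then assigned to their ranks by a uniform bijection. So (4.4), applied to the corresponding submatrix, gives
$$|\varphi(t)|\le E\exp\Bigl(-\frac1{6n^3}\sum_{i,k,i',k'\in I_0}s(i,k,R_{i'},R_{k'})\,\zeta_i\zeta_k\zeta_{i'}\zeta_{k'}\Bigr).$$
(If at most one index is marked, the exponent is zero and the bound is trivial.)

Next we condition on $X_1,\dots,X_n$ and apply (4.3) with $d=4$. This yields
$$|\varphi(t)|\le E\exp\Bigl(-cn^{-3}\sum_{i,k,i',k'\in I_0}s(i,k,R_{i'},R_{k'})\Bigr).$$
With probability at least $1-e^{-cn}$, at most $\delta n/2$ observations lie outside $[-x_0,x_0]$. In this case every rank in $\mathcal N_\delta$ belongs to an index in $I_0$. Hence
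$$|\varphi(t)|\le e^{-cn}+E\exp\Bigl(-cn^{-3}\sum_{i,k\in I_0}\ \sum_{j,l\in\mathcal N_\delta}s(i,k,j,l)\Bigr).$$
We apply (4.3) once more, now with $d=2$ and the variables $1_{\{i\in I_0\}}$. Since $\chi_\delta\le1$, the proposition follows. $\Box$

### Proof of Theorem 1.9

a) *The variance.* By (1.3) we have $n^{-4}\sum b_{ikjl}^2\ge2v_0$, and by (1.2) we have $n^{-4}\sum b_{ikjl}^4\le C$. The Cauchy–Schwarz inequality shows that the terms with $j\notin\mathcal N_{\delta_1}$ or $l\notin\mathcal N_{\delta_1}$ contribute at most $C(\delta_1+1/n)^{1/2}$ to the first average. For a small fixed $\delta_1$ and $n\ge n_0$, the other terms therefore contribute at least $v_0$.

For these terms $|b_{ikjl}|\le C$. Thus there is a $t_0\in(0,1]$ with $\chi_{\delta_1}(t)\ge ct^2$ for $|t|\le t_0$. Proposition 4.2 gives
$$|\varphi(t)|\le Ce^{-cnt^2}\qquad\text{for }|t|\le t_0.\tag{4.5}$$
For $n<n_0$ this is trivial after enlarging $C$.

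We also have $|\varphi(t)|\ge1-\sigma^2t^2/2$. Taking for $t$ a large fixed multiple of $n^{-1/2}$ in (4.5), we obtain $\sigma^2\ge cn$ for all large $n$. For bounded $n$, every value of the rank vector has probability at least $c$ by Lemma 2.1 a), so that $\sigma^2\ge c\sigma_A^2\ge cn$. Theorem 1.6 now yields
$$cn\le\sigma^2\le Cn,\qquad|\gamma_s|\le Cn^{-(s-2)/2}.$$

b) *Comparison of the Fourier transforms.* Let $\hat e_r$ be the Fourier–Stieltjes transform of $e_{r,A}$. We claim that
$$\int_0^{t_0}\bigl|e^{-\mathrm it\mu}\varphi(t)-\hat e_r(\sigma t)\bigr|\Bigl(\frac1t+\sigma\Bigr)dt+\int_{t_0}^\infty|\hat e_r(\sigma t)|\Bigl(\frac1t+\sigma\Bigr)dt\le Cn^{-(r+1)/2}.\tag{4.6}$$

The function $\hat e_r(w)$ is $e^{-w^2/2}$ times a polynomial with bounded coefficients. By this and (4.5), the range $t\ge\min\{t_0,n^{-1/3}\}$ contributes less than any power of $1/n$.

For $t\le n^{-1/3}$ we use Proposition 4.1 with $M=2r+6$. Its error term contributes at most $Cn^{7/6-(M+1)/3}\le Cn^{-(r+1)/2}$.

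It remains to compare $\hat e_r(w)$ with $e^{-w^2/2}g(1)$, where $w=\sigma t\le Cn^{1/6}$ and
$$g(z)=\exp\Bigl(\sum_{s=3}^Mz^{s-2}\gamma_s\frac{(\mathrm iw)^s}{s!}\Bigr).$$
The exponent is bounded for $0\le z\le1$. Hence
$$|g^{(r+1)}(z)|\le Cn^{-(r+1)/2}\,w(1+w)^C.$$
By (1.7), $\hat e_r(w)$ equals $e^{-w^2/2}$ times the Taylor polynomial of degree $r$ of $g$ about $0$, evaluated at $z=1$. Taylor's theorem now proves (4.6).

c) *Fourier inversion.* Since $\|e_{r,A}'\|\le C$, Esséen's smoothing inequality [10, Chapter XVI, Section 3] gives
$$\|\mathscr F_A-e_{r,A}\|\le C\int_0^\Lambda\bigl|e^{-\mathrm it\mu}\varphi(t)-\hat e_r(\sigma t)\bigr|\,\frac{dt}t+\frac C{\sigma\Lambda}.$$
Together with (4.6) and Proposition 4.2 this is (1.10). The Berry–Esséen bound is the case $r=0$, $\Lambda=t_0$.

In the lattice case we have
$$\frac\sigma\Delta P(T_A=y)=\frac\sigma{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}e^{-\mathrm ity}\varphi(t)\,dt,\qquad e_{r,A}'\Bigl(\frac{y-\mu}\sigma\Bigr)=\frac\sigma{2\pi}\int_{\mathbb R}e^{-\mathrm it(y-\mu)}\,\hat e_r(\sigma t)\,dt.$$
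Subtracting these and using (4.6) and Proposition 4.2 again, we obtain (1.11). $\Box$

## 5 Applications

The results of this section are stated for $n\ge n_0$, where $n_0$ depends on the same quantities as the other constants.

### Approximating and exact scores

Let $a_{ij}=e_id_j$. We assume
$$|e_i|\le B,\qquad|d_j|\le B\ell_j^{\,B},\qquad\sum_i(e_i-\bar e)^2\ge v_0n,\qquad\sum_j(d_j-\bar d)^2\ge v_0n,\tag{5.1}$$
where $\bar e$ and $\bar d$ are the arithmetic means. Then (1.2) and (1.3) hold with other constants.

For a function $\mathcal J$ on $(0,1)$, the approximating scores are $d_j=\mathcal J(j/(n+1))$. The exact scores are $d_j=E\mathcal J(U_{j:n})$, where the $U_{j:n}$ are uniform order statistics.

Suppose that $\mathcal J$ is measurable and $|\mathcal J(u)|\le B\log^B\frac1{u(1-u)}$. Then both kinds of scores satisfy the growth condition in (5.1). For the exact scores this follows from $P(U_{j:n}\le u)\le nu/j$ and the corresponding bound at the right endpoint.

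**5.2 Theorem.** *Suppose that (1.1) and (5.1) hold.*

*a) Assume van Zwet's condition: for a fixed $\eta>0$ and some $\zeta\ge n^{-3/2}\log n$, the set $\bigcup_j(d_j-\zeta,d_j+\zeta)$ has Lebesgue measure at least $\eta n\zeta$. Then*
$$\|\mathscr F_A-e_{1,A}\|\le Cn^{-1},\qquad\|\mathscr F_A-e_{2,A}\|\le Cn^{-3/2}.$$

*b) Let the $d_j$ be the approximating or exact scores of a function $\mathcal J$ with the above growth. Assume that on some open interval $\mathcal J$ is infinitely differentiable and not a polynomial. Then for every $r$*
$$\|\mathscr F_A-e_{r,A}\|\le Cn^{-(r+1)/2},$$
*where $C$ depends also on $\mathcal J$.*

Van Zwet's condition holds for the scores of every nonconstant, continuously differentiable $\mathcal J$ with the above growth, see the proofs of Theorems 4.4.21 and 4.4.35 in [22]. Part b) covers the normal, van der Waerden, Klotz and Savage scores.

**Proof:** Write $\operatorname{dist}(x)$ for the distance from $x$ to $2\pi\mathbb Z$, and put
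$$Q_\delta(s)=\min_{y\in\mathbb R}\ \frac1n\sum_{j\in\mathcal N_\delta}\operatorname{dist}(sd_j-y)^2.$$
By (5.1), at least $cn^2$ pairs $(i,k)$ satisfy $c_1\le|e_i-e_k|\le2B$, with a constant $c_1>0$. Since $\sin^2(x/2)\ge\operatorname{dist}(x)^2/\pi^2$, we have
$$\chi_\delta(t)\ge c\inf_{c_1t\le s\le2Bt}Q_\delta(s).\tag{5.3}$$
It therefore suffices to estimate $Q_\delta(s)$ for $s\ge s_0:=c_1t_0$.

a) The following counting argument is in the spirit of [23]. A maximal $\zeta$-separated subset of the scores has at least $\eta n/4$ elements. For a small fixed $\delta$, at least $\eta n/8$ of them have their index in $\mathcal N_\delta$. These scores lie in a fixed interval $[-C,C]$, so that in particular $n\zeta\le C$.

For $\epsilon\le1$, the set $\{x\in[-C,C]:\operatorname{dist}(sx-y)\le\epsilon\}$ is covered by at most $Cs$ intervals of length $2\epsilon/s$. It thus contains at most $C(s+\epsilon/\zeta)$ of the separated scores. Take $s\le c_2n$ and $\epsilon=c_2n\zeta$ with a sufficiently small constant $c_2$. Then this number is at most $\eta n/16$, and hence
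$$Q_\delta(s)\ge c\,(n\zeta)^2\ge c\,(\log n)^2/n.$$
By (5.3), the conditions $\mathrm{Cr}(1)$ and $\mathrm{Cr}(2)$ hold, and Corollary 1.13 applies.

b) Fix an integer $k>r/2$. Inside the given interval there is a nondegenerate compact interval $U$ on which $c\le|\mathcal J^{(k)}|\le C$. Put $u_j=j/(n+1)$, and choose $\delta$ such that $u_j\in U$ implies $j\in\mathcal N_\delta$. We first note that there are functions $\mathcal J_n$ with
$$d_j=\mathcal J_n(u_j)+O(n^{-k-1})\quad(u_j\in U),\qquad\mathcal J_n\to\mathcal J\ \text{ in }C^k(U).$$

For approximating scores we take $\mathcal J_n=\mathcal J$. For exact scores we expand $\mathcal J$ about $u_j$ up to degree $2k+1$. The values of $U_{j:n}$ outside a neighbourhood of $U$ make an exponentially small contribution. The $\nu$th central moment of $U_{j:n}$ is a polynomial of degree at most $\nu$ in $u_j$. It is $O(n^{-\nu/2})$ uniformly in $j$, so its coefficients are $O(n^{-\nu/2})$ as well. This gives $\mathcal J_n$.

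Let $\epsilon$ be a sufficiently small constant and $s_0\le s\le\epsilon n^k$. We choose an integer $p\ge1$ with
$$2^{-k}\epsilon\le s\Bigl(\frac p{n+1}\Bigr)^k\le\epsilon.$$
Then $kp/(n+1)$ is at most half the length of $U$. By the mean value theorem for $k$th differences, at least $cn$ indices $j$ satisfy $u_j,u_{j+kp}\in U$ and
$$c\le\Bigl|\sum_{\nu=0}^k(-1)^\nu\binom k\nu\,s\,d_{j+\nu p}\Bigr|\le1.$$
The sum is unchanged if $y$ is subtracted from each $sd_{j+\nu p}$. For these $j$ and all $y$ it follows that
$$\sum_{\nu=0}^k\operatorname{dist}(sd_{j+\nu p}-y)^2\ge c.$$
Summing over $j$ gives $Q_\delta(s)\ge c$. By (5.3), $\mathrm{Cr}(r)$ holds. $\Box$

### Lattice statistics

For the Wilcoxon statistic the order $n^{-3/2}$ in Theorem 5.2 a) is best possible, since $\mathscr F_A$ has jumps of this size. The point probabilities nevertheless have expansions of every order.

**5.4 Theorem.** *Suppose that (1.1) holds. Consider one of the following statistics, where $\eta\le m/n\le1-\eta$ for a fixed $\eta>0$:*

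* *Wilcoxon: $a_{ij}=1_{\{i\le m\}}\,j/n$ and $\Delta=1/n$;*
* *median: $a_{ij}=1_{\{i\le m\}}1_{\{j>n/2\}}$ and $\Delta=1$;*
* *Spearman: $a_{ij}=ij/n^2$ and $\Delta=1/n^2$.*

*Then for every $r$*
$$\sup_{y\in\Delta\mathbb Z}\Bigl|\frac\sigma\Delta P(T_A=y)-e_{r,A}'\Bigl(\frac{y-\mu}\sigma\Bigr)\Bigr|\le Cn^{-(r+1)/2}.$$

**Proof:** Conditions (1.2) and (1.3) hold. By (1.11) it suffices to show that $\chi_{1/4}(t)\ge c$ for $t_0\le t\le\pi/\Delta$. For the median statistic this follows from $\chi_{1/4}(t)\ge c\sin^2(t/2)$.

For the other two statistics we use the identity
$$b_{ii'jj'}=b_{ikjl}-b_{i'kjl}-b_{ikj'l}+b_{i'kj'l}.$$
Averaging over $k$ and $l$ shows that, for all integers $p,q\ge1$,
$$\chi_{1/4}(t)\ge\frac c{n^2}\sum_{i\le n-p}\ \sum_{j:\ j,\,j+q\in\mathcal N_{1/4}}\sin^2\Bigl(\frac{t\,b_{i,i+p,j,j+q}}2\Bigr).$$

In the Wilcoxon case take $p=\min\{m,n-m\}$. Then $|b_{i,i+p,j,j+q}|=q/n$ for at least $\eta n$ values of $i$. The largest $q\le n/8$ with $tq/n\le\pi$ satisfies $tq/n\ge c$.

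In the Spearman case $b_{i,i+p,j,j+q}=pq/n^2$. Take the largest $p\le n/8$ with $tp/n^2\le\pi$, and then the largest $q\le n/8$ with $tpq/n^2\le\pi$. Then $tpq/n^2\ge c$.

In both cases the required bound follows. $\Box$

### Contiguous alternatives

Let the densities $f_{i,\theta}$, $|\theta|\le1$, be smooth in $(\theta,x)$ and satisfy (1.1) uniformly in $\theta$. Assume further that
$$|\partial_\theta^k\partial_x^l\log f_{i,\theta}(x)|\le C_{kl}\,(1+|x|)^{C_{kl}}\qquad(k\ge1,\ l\ge0).$$
This holds, for instance, for $f_{i,\theta}(x)=f(x-\theta e_i)$ with bounded $e_i$ and a normal, logistic or Student density $f$, after the substitutions of Examples 1.4.

Let $\kappa_s(\theta)$ be the cumulants of $T_A$, and put $\Psi_k=\sum_i\partial_\theta^k\log f_{i,\theta}(X_i)$.

**5.5 Theorem.** *Suppose that $A$ satisfies (1.2).*

*a) For all $s\ge1$ and $k\ge0$, the derivative $\kappa_s^{(k)}(\theta)$ is a universal linear combination of joint cumulants of $T_A,\Psi_1,\dots,\Psi_k$. It satisfies $|\kappa_s^{(k)}(\theta)|\le Cn$.*

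*b) Assume also (1.3) and $\mathrm{Cr}(r)$, and let $|\theta|\le\Theta n^{-1/2}$ for a fixed $\Theta$. Let $\kappa_s^*$ be the Taylor polynomial of degree $r+1$ of $\kappa_s(\theta)$ about $0$. Let $e_r^*$ be the expansion (1.7) formed with the $\kappa_s^*$. Then*
$$\sup_y\Bigl|P_\theta(T_A\le y)-e_r^*\Bigl(\frac{y-\kappa_1^*}{\sqrt{\kappa_2^*}}\Bigr)\Bigr|\le Cn^{-(r+1)/2}.$$

If $\theta=0$ is the null hypothesis, all coefficients in b) are computed under the null hypothesis. Theorem 5.5 thus gives the power of the test based on $T_A$ to every order permitted by (1.12), for general matrices and without smoothness of the scores.

**Proof:** a) Let each of $Y_1,\dots,Y_p$ be one of the variables $T_A,\Psi_1,\Psi_2,\dots$. The uniform exponential tails allow differentiation under the integral sign. Differentiating the formal cumulant generating function gives
$$\frac d{d\theta}\kappa_\theta(Y_1,\dots,Y_p)=\kappa_\theta(Y_1,\dots,Y_p,\Psi_1)+\sum_{q=1}^p\kappa_\theta(Y_1,\dots,\partial_\theta Y_q,\dots,Y_p).$$
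Since $\partial_\theta T_A=0$ and $\partial_\theta\Psi_k=\Psi_{k+1}$, iteration proves the first assertion.

Every fixed linear combination of $T_A$ and the $\Psi_k$ is a statistic of the type (1.5). By Theorem 1.6 and polarization, all the joint cumulants are therefore $O(n)$.

b) By a) we have $|\kappa_s(\theta)-\kappa_s^*|\le Cn|\theta|^{r+2}\le Cn^{-r/2}$. Since $\sigma^2\ge cn$, the quantities $(\kappa_1^*-\mu)/\sigma$ and $\kappa_2^*/\sigma^2-1$ are $O(n^{-(r+1)/2})$. So are the changes in $\gamma_3,\dots,\gamma_{r+2}$.

The functions $e_{r,A}'(x)$ and $xe_{r,A}'(x)$ are bounded, and so are the derivatives of (1.7) with respect to the $\gamma_s$. The replacement thus changes the expansion by $O(n^{-(r+1)/2})$, uniformly in $y$. The assertion now follows from Corollary 1.13. $\Box$
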